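\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\norm}[2]{\left\lVert #1\right\rVert_{#2}}

\title[Critical Euler-alignment with pressure]{Global regularity for the Euler-alignment system with pressure and critical dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the one-dimensional periodic Euler--alignment system with pressure and with alignment of the critical order $\alpha=1$ has a global classical solution for all smooth non-vacuum data. The result holds for a class of pressure laws that are repulsive at high density and cohesive at low density, and the alignment may be arbitrarily weak. We add to the velocity a multiple of the potential gradient $\Gamma=\partial_x\Lambda^{-1}\rho$, chosen so that both unknowns acquire the same nonlocal diffusion, and we propagate moduli of continuity for the two resulting Riemann invariants together. Solutions converge exponentially to a uniform flock. For the pure cubic law in the underdamped regime, vacuum formation is the only possible breakdown.
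\end{abstract}

\maketitle

\section{Introduction}

The Euler--alignment system describes a continuum of agents, each steering toward the velocities of the agents around it. It is the hydrodynamic counterpart of the Cucker--Smale model \cite{CS}. When the agents at a given point do not share a single velocity, the closure contains a pressure; see \cite{Tad}. In one dimension the barotropic system reads
\begin{equation}\label{eq:EAS}
\begin{cases}
\,\partial_t\rho+\partial_x(\rho u)=0,\\[3pt]
\,\partial_tu+u\partial_xu+\dfrac{\partial_xp(\rho)}{\rho}
=\displaystyle\int_\R\psi(x-y)\bigl(u(y)-u(x)\bigr)\rho(y)\dd y.
\end{cases}
\end{equation}
Here $\rho>0$ is the density, $u$ is the velocity, and $p\in C^\infty(0,\infty)$ satisfies $p'>0$. We consider periodic solutions. If $\psi$ is a positive multiple of $|x|^{-1-\alpha}$ with $0<\alpha<2$, the alignment force equals $-\nu\bigl(\Lambda^\alpha(\rho u)-u\Lambda^\alpha\rho\bigr)$, where $\nu>0$ and $\Lambda=(-\partial_x^2)^{1/2}$.

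Without pressure, smooth non-vacuum data of any size give global smooth solutions for every $0<\alpha<2$ \cite{DKRT,ST1,ST3}. That theory rests on two facts: $u$ obeys a maximum principle, and $G=\partial_xu-\nu\Lambda^\alpha\rho$ solves the continuity equation. Both survive for unidirectional flows in several dimensions. For such flows, Li, Miao, Tan and Xue \cite{LMTX} treated $\alpha=1$ by propagating two moduli of continuity at once. Tan and Xue \cite{TX} then reached all $0<\alpha<1$. They replaced $u$ by the potential gradient $\nabla\Lambda^{-\alpha}u$, whose amplitude is invariant under scaling. They showed that it solves a transport equation with density-weighted diffusion, bounded it in $L^\infty$, and propagated moduli for it and for $\rho$ together.

Pressure destroys both facts. The velocity has no maximum principle, and
\[
\partial_tG+\partial_x(uG)=-\partial_x\bigl(\rho^{-1}\partial_xp(\rho)\bigr)
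\]
has a source that contains two derivatives of the density. Most of the literature on smooth solutions is therefore perturbative. Global solutions near constant states were constructed in \cite{CTT,BMTX,BTX}; see \cite{CJ} for recent work on regularity and the low Mach number limit. The closest large-data work is that of Constantin, Drivas and Shvydkoy \cite{CDS}, who used a hierarchy of entropies and obtained global smooth solutions when a local viscosity is added to the alignment. For the alignment term alone, the energy and the Bresch--Desjardins entropy control at best $\alpha-1$ derivatives of $\rho$ in $L^2$, uniformly in time. This gives a pointwise bound only if $\alpha>3/2$.

The scaling of the gas dynamics singles out a much lower order. The left side of \eqref{eq:EAS} is invariant under
\begin{equation}\label{eq:scaling}
(\rho,u)(x,t)\longmapsto(\rho,u)(\lambda x,\lambda t),
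\end{equation}
and the alignment shares this invariance exactly when $\alpha=1$. For the fractional Burgers equation, shocks form when $\alpha<1$, while any positive amount of dissipation of order one prevents them \cite{KNS}. It is natural to ask whether alignment of order one does the same for the system
\begin{equation}\label{eq:main}
\begin{cases}
\,\partial_t\rho+\partial_x(\rho u)=0,\\
\,\partial_tu+u\partial_xu+\rho^{-1}\partial_xp(\rho)=-\nu\mathcal L_\rho u,
\end{cases}
\qquad
\mathcal L_\rho f:=\Lambda(\rho f)-f\Lambda\rho .
\end{equation}
Now two families of sound waves can steepen, only one equation is damped, and the usual entropies give no scaling-invariant bound. We are not aware of any large-data regularity theorem for \eqref{eq:main}.

\bigskip

In this paper we answer the question affirmatively for a class of pressure laws. The class is described by a reduced Lagrangian sound speed $c$, regarded as a function of the specific volume $v$:
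\begin{equation}\label{eq:c}
c(v)^2:=\rho^2\Bigl(p'(\rho)-\frac{\nu^2}{4}\rho^2\Bigr),\qquad \rho=\frac1v .
\end{equation}
We assume the following.
\begin{enumerate}
\item[(P1)] $p'(\rho)>\nu^2\rho^2/4$ for all $\rho>0$, so that $c>0$.
\item[(P2)] $c$ has exactly one critical point $v_*$, with $c''(v_*)>0$, and $\int_0^1c(v)\dd v=\infty$.
\end{enumerate}
Condition (P1) says that linear sound waves are underdamped. It bounds the alignment strength from above, and no lower bound on $\nu>0$ is imposed. The basic examples are
\begin{equation}\label{eq:example}
p(\rho)=A\rho^\gamma-B\rho^{-\beta},\qquad A,B>0,\quad\beta>1.
\end{equation}
The second term is a cold pressure of the type used in \cite{BD}. For a swarm it represents cohesion at low density. We check in Section~\ref{sec:global} that \eqref{eq:example} satisfies (P1) and (P2) whenever $\gamma\ge3$ and $\nu^2<4\inf_\rho p'(\rho)/\rho^2$. For $\gamma=3$ this means $\nu^2<12A$, and $B$ may be arbitrarily small.

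\begin{theorem}[Global classical solutions and convergence to a uniform flock]\label{thm:main}
Let $\nu>0$, assume \textup{(P1)} and \textup{(P2)}, and let $m\ge3$ be an integer. Suppose that
\begin{equation}\label{eq:data}
(\rho_0,u_0)\in H^m(\T)\times H^m(\T),\qquad\min_\T\rho_0>0 .
\end{equation}
Then \eqref{eq:main} has a unique global classical solution $(\rho,u)\in C_{\mathrm w}([0,\infty);H^m\times H^m)$. Its $H^m$ norm is bounded uniformly in time, and its density stays between two positive constants. Moreover, there are $C,\kappa>0$, depending on the data, $p$ and $\nu$, such that
\begin{equation}\label{eq:decay}
\norm{\rho(t)-\bar\rho}{W^{1,\infty}}+\norm{u(t)-\bar u}{W^{1,\infty}}\le Ce^{-\kappa t},\qquad t\ge0,
\end{equation}
where $\bar\rho=\frac1{2\pi}\int_\T\rho_0\dd x$ and $\bar u=\int_\T\rho_0u_0\dd x\big/\int_\T\rho_0\dd x$.
\end{theorem}

The same proof gives information on softer laws and on the cubic law without cohesion.

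\begin{theorem}\label{thm:second}
Let the data satisfy \eqref{eq:data}, and let $T_*$ be the maximal existence time.
\begin{enumerate}
\item[(a)] Let $p$ be given by \eqref{eq:example} with any $\gamma\ge1$. There is $\nu_0>0$, depending on $p$ and the data, such that the conclusions of Theorem~\ref{thm:main} hold for all $0<\nu<\nu_0$.
\item[(b)] Let $p(\rho)=A\rho^3$ and $0<\nu^2<12A$. Then $\rho$ is bounded above on $\T\times[0,T_*)$. If it is also bounded away from zero there, then the conclusions of Theorem~\ref{thm:main} hold.
\end{enumerate}
\end{theorem}

We do not prove that vacuum cannot form for a pure power law, so part (b) is conditional. Overdamped pressure laws, orders $\alpha\neq1$ and higher dimensions are also outside the scope of our argument.

The Lipschitz step of the proof follows \cite{TX} in propagating two moduli of continuity. Our unknowns, like theirs, involve a potential gradient and have invariant amplitude and a good diffusion. Here the potential gradient is that of the density. We set
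\[
\Gamma:=\partial_x\Lambda^{-1}\rho,\qquad z:=u+\frac\nu2\Gamma .
\]
The amplitudes of $\Gamma$ and $z$ are invariant under \eqref{eq:scaling}. Note that $\partial_x\Lambda^{-1}z=\partial_x\Lambda^{-1}u-\frac\nu2(\rho-\bar\rho)$ is a linear combination of the two unknowns of \cite{TX}. The factor $\nu/2$ moves half of the dissipation to the density. The price is a term $\mathcal L_\rho\Gamma$, and at order one this term is local:
\[
\mathcal L_\rho\Gamma=\rho\,\partial_x\rho .
\]
It can therefore be absorbed in the pressure. In the mass coordinate $a$, the system \eqref{eq:main} becomes
\begin{equation}\label{eq:S}
\partial_tv+Lv=\partial_az,\qquad \partial_tz+Lz=c(v)^2\partial_av,
\end{equation}
with the \emph{same} operator $L=\frac\nu2\mathcal L_\rho$ in both equations. Convex invariant regions then bound $v$, $1/v$ and $z$.

The Riemann invariants $r_\pm=z\pm\int c\dd v$ solve transport--diffusion equations with a quadratic forcing. Unlike the commutator in \cite{TX}, this forcing has the same order as the dissipation, and a contact argument controls it only when the increments are small. We obtain the missing smallness from a uniform H\"older bound. The convex function that defines the invariant regions is a subsolution with a quantitative defect. This forces $(v,z)$ to be nearly constant in the mean at some controlled scale around every point, and comparison with the linearized system carries the flatness to all smaller scales. Two coupled moduli for $r_+$ and $r_-$ then turn the H\"older bound into an exponentially decaying Lipschitz bound.

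Several ingredients have classical antecedents. Sharing a viscosity between two equations by a change of velocity is known for local models \cite{Sle,BDZ}. The Hilbert transform identity behind $\mathcal L_\rho\Gamma=\rho\partial_x\rho$ also yields the complex Burgers structure in \cite{Mat,CC}. The invariant regions are those of Chueh, Conley and Smoller \cite{CCS}, in the form used by DiPerna \cite{DiP} for elasticity. Deducing full regularity for a system from a convex subsolution is an idea of Caffarelli \cite{Caf} and Giaquinta and Struwe \cite{GS}; a related scheme was recently used for chemotaxis in \cite{SWY}. Our barrier is modeled on one of Silvestre \cite{Sil}. The modulus method is due to Kiselev, Nazarov and Volberg \cite{KNV}, and Constantin and Vicol \cite{CV} deduced regularity of critical scalar equations from small oscillation.

\bigskip
Section~\ref{sec:prelim} contains the local theory and some weighted inequalities. In Section~\ref{sec:apriori} we derive \eqref{eq:S} and prove the $L^\infty$ and H\"older bounds. Section~\ref{sec:MOC} propagates the two moduli, and Section~\ref{sec:global} proves the theorems. The energy estimate behind the local theory is given in Appendix~\ref{app}.

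\subsection*{Notations.}
Functions on $\T=\R/2\pi\Z$ are identified with periodic functions on $\R$, and
\[
\Lambda f(x)=\frac1\pi\pv\int_\R\frac{f(x)-f(y)}{(x-y)^2}\dd y .
\]
The operator $\Lambda^{-1}$ sends constants to zero. The Hilbert transform is $H=-\partial_x\Lambda^{-1}$, so $\Lambda=\partial_xH$. We write $\mean v_{a,b}=\int_0^1v(a+s(b-a))\dd s$, and $C_{\mathrm w}$ stands for weak continuity in time. Integrals without limits are taken over $\R$. The letters $C$ and $k$ denote large and small positive constants whose values may vary.

\section{Preliminaries}\label{sec:prelim}

\subsection{Local well-posedness theory}
Set $Y(t):=\norm{\partial_x^m\rho(t)}{L^2}^2+\norm{\partial_x^mu(t)}{L^2}^2$.

\begin{proposition}\label{prop:LWP}
For data satisfying \eqref{eq:data}, the system \eqref{eq:main} has a unique maximal solution with $\rho>0$ and
\[
\rho,u\in C_{\mathrm w}([0,T_*);H^m)\cap C([0,T_*);C^2)\cap C^1([0,T_*);C^1).
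\]
It conserves $\int_\T\rho\dd x$ and $\int_\T\rho u\dd x$. If $\rho$ stays in a compact subset of $(0,\infty)$ on $[0,T_*)$, then
\begin{equation}\label{eq:BKM}
Y(t)\le CY(0)\exp\Bigl(C\int_0^t\bigl(\norm{\partial_x\rho}{L^\infty}+\norm{\partial_xu}{L^\infty}\bigr)\dd s\Bigr),
\end{equation}
and $T_*=\infty$ provided that $Y$ is bounded on $[0,T_*)$.
\end{proposition}

This is the standard theory for a symmetrizable system with a dissipative term of order one; see \cite{Maj} and, for power laws, \cite{CTT}. We prove \eqref{eq:BKM} in Appendix~\ref{app}.

\subsection{Weighted inequalities}
Define
\[
w(a):=\frac1{1+a^2},\qquad g(a):=(1+a^2)^{1/4},\qquad q(a):=\log(1+a^{-2}),
\]
and, for $\varphi\in C^2(\R)$,
\[
\mathcal M\varphi(a):=|\varphi'(a)|+\int\frac{\bigl|\varphi(a+h)-\varphi(a)-\varphi'(a)h\mathbf 1_{|h|<1}\bigr|}{h^2}\dd h .
\]

\begin{lemma}\label{lem:weights}
We have $(a-b)^{-2}\ge w(a)w(b)$ and
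\[
w*w+w*q+\mathcal Mw\le Cw,\qquad \mathcal Mg\le C.
\]
If $|\zeta|+|\zeta'|\le w$, then
\begin{equation}\label{eq:zeta}
\frac{|\zeta(a)-\zeta(b)|}{|a-b|}\le C\,\frac{w(a)+w(b)}{\sqrt{1+(a-b)^2}}.
\end{equation}
\end{lemma}

\begin{proof}
The first inequality is equivalent to $(1+ab)^2\ge0$. The functions $w$ and $q$ are integrable and bounded by $a^{-2}$, so splitting the convolutions at distance $|a|/2$ bounds them by $Cw$. The functions $w'$ and $w''$ are bounded by $Cw$, and the values of $w$ on an interval of length one are comparable. Treating $|h|<1$ and $|h|\ge1$ separately gives \eqref{eq:zeta} and $\mathcal Mw\le C(w+w*w)$. Finally, $g'$ and $g''$ are bounded and $|g(a+h)-g(a)|\le|h|^{1/2}$.
\end{proof}

\section{A priori bounds for the effective velocity and the density}\label{sec:apriori}

\subsection{The symmetrized equations}
Write $D_t=\partial_t+u\partial_x$ and recall that $\Gamma=-H\rho$.

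\begin{lemma}\label{lem:identities}
With $v=1/\rho$,
\[
D_t\Gamma=\mathcal L_\rho u,\qquad\mathcal L_\rho\Gamma=\rho\,\partial_x\rho,\qquad\mathcal L_\rho v=-v\Lambda\rho .
\]
\end{lemma}

\begin{proof}
The continuity equation gives $\partial_t\Gamma=\Lambda(\rho u)$. Since $\partial_x\Gamma=-\Lambda\rho$, the first identity follows. The function $(\rho+iH\rho)^2$ has no negative Fourier modes, and its mean is $\bar\rho^2$. Hence $2H(\rho H\rho)=(H\rho)^2-\rho^2+\bar\rho^2$. Differentiating gives $\Lambda(\rho\Gamma)=\Gamma\Lambda\rho+\rho\partial_x\rho$, which is the second identity. The third holds because $\Lambda(\rho v)=0$.
\end{proof}

For $z=u+\frac\nu2\Gamma$ we have
\begin{equation}\label{eq:ux}
\partial_xu=\partial_xz+\frac\nu2\Lambda\rho .
\end{equation}
Lemma~\ref{lem:identities} therefore yields
\begin{align*}
D_tv&=v\,\partial_xu=v\,\partial_xz-\frac\nu2\mathcal L_\rho v,\\
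D_tz&=-\frac{\partial_xp(\rho)}\rho-\frac\nu2\mathcal L_\rho u
=-\Bigl(p'(\rho)-\frac{\nu^2}4\rho^2\Bigr)\frac{\partial_x\rho}\rho-\frac\nu2\mathcal L_\rho z .
\end{align*}
Define the particle map by $\int_0^{X(a,0)}\rho_0\dd x=a$ and $\partial_tX=u(X,t)$, and regard $U=(v,z)$ as a function of $(a,t)$. It is periodic in $a$. Since $\partial_aX=v$, we have $\partial_a=v\partial_x$ and $X(a)-X(b)=\mean v_{a,b}(a-b)$. The two equations above become \eqref{eq:S}, with
\begin{equation}\label{eq:L}
Lf(a)=\pv\int K(a,b)\bigl(f(a)-f(b)\bigr)\dd b,\qquad
K(a,b)=\frac{\mu(\mean v_{a,b})}{\pi(a-b)^2},\qquad\mu(v)=\frac\nu{2v^2}.
\end{equation}

We call a compact interval $J\subset(0,\infty)$ \emph{admissible} if $c^2>0$ on $J$ and one of the following holds:
\begin{enumerate}
\item[(i)] $c'$ vanishes at exactly one point $v_*\in J$, and $c''(v_*)>0$;
\item[(ii)] $c'<0$ on $J$. In this case we put $v_*:=\max J$.
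\end{enumerate}
Fix an admissible $J$ and a number $Z>0$, and let $\K=J\times[-Z,Z]$. A \emph{$\K$-solution} is a $C^1$ solution $U$ of \eqref{eq:S} and \eqref{eq:L} that takes values in $\K$, is periodic in $a$ with some period, and has $\partial_a^2U$ continuous. This class is invariant under translations and under $U\mapsto U(\ell\,\cdot,\ell\,\cdot)$ for $\ell>0$. For such a solution, $K(a,b)$ is symmetric and comparable to $(a-b)^{-2}$. Until Section~\ref{subsec:decay}, constants depend only on $p$, $\nu$ and $\K$, and not on the period.

\subsection{The \texorpdfstring{$L^\infty$}{L-infinity} bound}
Set
\[
\phi(v):=\int_{v_*}^vc(s)\dd s,\qquad\Phi:=|\phi|,\qquad R_\pm:=\Phi(v)\pm z .
\]
Let $\epsilon(v)=-1$ for $v\le v_*$ and $\epsilon(v)=1$ for $v>v_*$. On $J$ we have $\Phi''\ge|c'|\ge k|v-v_*|$ in the sense of distributions. Thus $\Phi$ is convex, $\epsilon(v)c(v)$ is a subgradient at $v$, and
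\begin{equation}\label{eq:Bregman}
\mathcal B(v,\tilde v):=\Phi(\tilde v)-\Phi(v)-\epsilon(v)c(v)(\tilde v-v)\ge k|\tilde v-v|^3,\qquad v,\tilde v\in J.
\end{equation}

Fix a point $(a,t)$ and freeze the sign $\epsilon=\epsilon(v(a,t))$. The $C^1$ function $r=\epsilon\phi(v)\pm z$ lies below $R_\pm$ and equals $R_\pm$ at $(a,t)$. By \eqref{eq:S},
\[
\partial_tr=\pm\epsilon c(v)\partial_ar-\bigl(\epsilon c(v)Lv\pm Lz\bigr).
\]
At the point $(a,t)$ this is the identity
\begin{equation}\label{eq:subsolution}
\partial_tr=\pm\epsilon c(v)\partial_ar+\pv\int K(a,b)\Bigl(R_\pm(b)-R_\pm(a)-\mathcal B\bigl(v(a),v(b)\bigr)\Bigr)\dd b .
\end{equation}

\begin{proposition}\label{prop:max}
For a $\K$-solution on $\R\times[0,T]$, we have
\[
\Phi(v)+|z|\le\max_a\bigl(\Phi(v)+|z|\bigr)(a,0)\qquad\text{on }\R\times[0,T].
\]
\end{proposition}

\begin{proof}
Let $\eta>0$, and suppose that $R_\pm-\eta t$ attains its maximum at a point $(a,t)$ with $t>0$. Then so does $r-\eta t$. Hence $\partial_tr\ge\eta$ and $\partial_ar=0$ at that point. The integrand in \eqref{eq:subsolution} is nonpositive, which is a contradiction. Now let $\eta\to0$ and use $\max\{R_+,R_-\}=\Phi(v)+|z|$.
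\end{proof}

\subsection{The entropy estimate}
For a constant state $U_0=(v_0,z_0)\in\K$, put
\[
\Pi(v):=\int_{v_0}^v(v-s)c(s)^2\dd s,\qquad S(U):=\Pi(v)+\tfrac12(z-z_0)^2 .
\]
On $\K$ the function $S$ is uniformly convex and comparable to $|U-U_0|^2$. By \eqref{eq:S},
\begin{equation}\label{eq:entropy}
\partial_tS(U)=\partial_a\bigl((z-z_0)\Pi'(v)\bigr)-\nabla S(U)\cdot LU .
\end{equation}
We write
\[
\mathcal D(t):=\iint\frac{|U(a,t)-U(b,t)|^2}{(a-b)^2}\bigl(w(a)+w(b)\bigr)\dd a\dd b .
\]

\begin{lemma}\label{lem:entropy}
For a $\K$-solution, any $U_0\in\K$, and $s\le t\le s+2$,
\[
\int|U(t)-U_0|^2w\dd a+\int_s^t\mathcal D(\tau)\dd\tau\le C\int|U(s)-U_0|^2w\dd a .
\]
\end{lemma}

\begin{proof}
Integrate \eqref{eq:entropy} against $w$. The flux contributes at most $C\int|U-U_0|^2w\dd a$. Write $[f]=f(a)-f(b)$ and $\{f\}=f(a)+f(b)$. By the symmetry of $K$,
\[
\int w\,\nabla S(U)\cdot LU\dd a
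=\frac14\iint K\,\Bigl(\{w\}\,[\nabla S(U)]+[w]\,\{\nabla S(U)\}\Bigr)\cdot[U]\dd a\dd b .
\]
The first part is at least $2k\mathcal D$ for some $k>0$. By \eqref{eq:zeta} and Young's inequality, the second is bounded in absolute value by
\[
k\mathcal D+C\iint\frac{w(a)+w(b)}{1+(a-b)^2}|U(a)-U_0|^2\dd a\dd b\le k\mathcal D+C\int|U-U_0|^2w\dd a .
\]
Thus $\frac{\mathrm d}{\mathrm dt}\int Sw\dd a+k\mathcal D\le C\int Sw\dd a$, and Gr\"onwall's inequality finishes the proof.
\end{proof}

We measure the distance from constants at scale $\ell$ by
\[
\mathcal X(\ell,t):=\min_{U_0\in\R^2}\int|U(\ell a,t)-U_0|^2w(a)\dd a,\qquad E(\ell):=\mathcal X(\ell,-\ell).
\]
The minimizer is a weighted mean of $U$, so it lies in $\K$. After rescaling, Lemma~\ref{lem:entropy} gives
\begin{equation}\label{eq:forward}
\mathcal X(\ell,t)\le C\mathcal X(\ell,s),\qquad s\le t\le s+2\ell .
\end{equation}

\subsection{The H\"older bound}
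We first show that the maximum of $R:=R_+$ drops unless $U$ is nearly constant. The kernel $K(a,a+h)$ is not even in $h$. Its odd part acts as a drift, which is not bounded in terms of $\K$. The defect \eqref{eq:Bregman} pays for this drift.

\begin{lemma}\label{lem:Harnack}
There are $C_0,\eta_0>0$ with the following property. Let $U$ be a $\K$-solution on $\R\times[-2,0]$, let $|M|\le\max_J\Phi+Z$, and suppose that $R(\cdot,-2)\le M+\eta g$ with $0<\eta\le\eta_0$. Set
\[
I(t):=\int\bigl(M-R(b,t)\bigr)_+w(b)\dd b+\min_{\sigma\in J}\int|v(b,t)-\sigma|^3w(b)\dd b .
\]
Then
\[
\int_{-2}^{-1}I(s)\dd s\le C_0\bigl(M-R(a,t)+C_0\eta\bigr)\qquad\text{for }|a|\le1,\ -1\le t\le0 .
\]
\end{lemma}

\begin{proof}
Fix $k_1>0$ such that
\[
K(a,b)\ge\frac{k_1}{(a-b)^2},\qquad K(a,b)\,\mathcal B\bigl(v(a),v(b)\bigr)\ge2k_1\frac{|v(a)-v(b)|^3}{(a-b)^2}.
\]
Let $C_1\ge1$ be a constant to be chosen, and put $\eta_0=e^{-2C_1}$. Define $y(t)$ and the barrier $\varphi$ by
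\[
y'=k_1I-C_1y,\quad y(-2)=0,\qquad
\varphi(a,t):=M+2\eta e^{C_1(t+2)}g(a)-y(t)w(a).
\]
Then $0\le y\le k_1\sup I\le C$ and $|\partial_a\varphi|\le C$. In this proof $C$ never depends on $C_1$.

We claim that $R<\varphi$. This is true at $t=-2$, and also for large $|a|$. If the claim fails, there is a first touching point $(a,t)$. The function $r$ in \eqref{eq:subsolution} also touches $\varphi$ from below there, so $\partial_t\varphi\le\partial_tr$ and $\partial_a\varphi=\partial_ar$. In \eqref{eq:subsolution} we substitute
\[
R(b)-R(a)=\varphi(b)-\varphi(a)-(\varphi-R)(b).
\]
This gives
\begin{equation}\label{eq:touch}
\partial_t\varphi+k_1\int\frac{(\varphi-R)(b)+2|v(b)-v(a)|^3}{(a-b)^2}\dd b
\le C\mathcal M\varphi+|\partial_a\varphi|\,\Bigl|\pv\int_{|h|<1}hK(a,a+h)\dd h\Bigr| .
\end{equation}
By \eqref{eq:L} and Fubini's theorem,
\[
\Bigl|\pv\int_{|h|<1}hK(a,a+h)\dd h\Bigr|
\le C\int_{|h|<1}\frac{|\mean v_{a,a+h}-v(a)|}{|h|}\dd h
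\le C\int_{|h|<1}\frac{|v(a+h)-v(a)|}{|h|}\dd h .
\]
Young's inequality then bounds the last term of \eqref{eq:touch} by
\[
k_1\int\frac{|v(a+h)-v(a)|^3}{h^2}\dd h+C|\partial_a\varphi|^{3/2}\int_{|h|<1}|h|^{-1/2}\dd h .
\]
The first of these terms is absorbed on the left. The second is at most $C\mathcal M\varphi$, because $|\partial_a\varphi|\le C$.

At the touching time we have both $\varphi-R\ge0$ and $\varphi-R\ge M-R-y$, so $\varphi-R\ge(M-R)_+-y$. Lemma~\ref{lem:weights} now reduces \eqref{eq:touch} to
\[
\partial_t\varphi+k_1w(a)(I-\pi y)\le C\bigl(2\eta e^{C_1(t+2)}+yw(a)\bigr).
\]
Inserting the formula for $\partial_t\varphi$ and using $g\ge1$, we find
\[
2\eta e^{C_1(t+2)}(C_1-C)+yw(a)(C_1-\pi k_1-C)\le0 .
\]
This is impossible once $C_1>C+\pi k_1$, and the claim follows. For $|a|\le1$ and $t\ge-1$ we have $y(t)w(a)\ge\frac12k_1e^{-2C_1}\int_{-2}^{-1}I\dd s$. Together with $R<\varphi$, this proves the lemma.
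\end{proof}

\begin{lemma}\label{lem:flat}
For each $\varepsilon>0$ there is $\ell_\varepsilon>0$ such that every $\K$-solution on $\R\times[-1,0]$ satisfies $E(\ell)\le\varepsilon$ for some $\ell\in[\ell_\varepsilon,1]$.
\end{lemma}

\begin{proof}
The oscillation of $R$ is at most $O:=\max_J\Phi+2Z$. Given $\eta\le\eta_0$, choose $N\ge2$ with $\eta N^{1/2}\ge O$. Let $M_j$ be the maximum of $R$ over $[-N^{-j},N^{-j}]\times[-N^{-j},0]$. The sequence $(M_j)_{j\ge0}$ is nonincreasing, so $M_j-M_{j+1}\le\eta$ for some $j\le O/\eta$.

Rescale by $\ell=N^{-j-1}$ and put $M=M_j$. Then $R\le M$ on $[-N,N]\times[-N,0]$, and hence $R\le M+\eta g$ on $\R\times[-2,0]$. Moreover, $R\ge M-\eta$ at some point of $[-1,1]\times[-1,0]$. By Lemma~\ref{lem:Harnack}, there is $s\in[-2,-1]$ with $I(s)\le C\eta$. Since $gw$ is integrable, it follows that for some $\sigma\in J$,
\[
\int\bigl(|R(a,s)-M|+|v(a,s)-\sigma|^3\bigr)w(a)\dd a\le C\eta .
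\]
Because $z=R-\Phi(v)$ and $\Phi$ is Lipschitz, we obtain $\mathcal X(1,s)\le C\eta^{2/3}$. By \eqref{eq:forward}, the rescaled solution has $E(1)\le C\eta^{2/3}$. It remains to take $\eta$ small.
\end{proof}

Once the solution is nearly constant, the linearized system takes over.

\begin{lemma}\label{lem:improve}
For every $\K$-solution on $\R\times[-1,0]$ and every $0<\theta\le1/4$,
\[
E(\theta)\le C\theta E(1)+C_\theta E(1)^2,
\]
where $C$ does not depend on $\theta$.
\end{lemma}

\begin{proof}
Write $E=E(1)$, and let $U_0=(v_0,z_0)$ be the minimizer in its definition. Lemma~\ref{lem:entropy} gives
\begin{equation}\label{eq:Ebound}
\sup_{-1\le t\le0}\int|U(t)-U_0|^2w\dd a+\int_{-1}^0\mathcal D\dd t\le CE .
\end{equation}
Put $c_0=c(v_0)$ and $\mu_0=\mu(v_0)$. For either sign, the function $f=z-z_0\pm c_0(v-v_0)$ satisfies
\[
\partial_tf\mp c_0\partial_af+\mu_0\Lambda f=\mathcal R:=\partial_a\bigl(\Pi'(v)-c_0^2(v-v_0)\bigr)+(\mu_0\Lambda-L)f .
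\]
Let $P_\sigma(a)=\frac1\pi\frac{\sigma}{\sigma^2+a^2}$ be the Poisson kernel, and take $\sigma=\theta^3$. For fixed $|a_1|\le1$ and $-1\le s\le t\le0$, set
\[
\zeta_s(b):=P_{\sigma+\mu_0(t-s)}\bigl(a_1\pm c_0(t-s)-b\bigr).
\]
Duhamel's formula reads
\[
(P_\sigma*f)(a_1,t)=F(a_1,t)+\int_{-1}^t\!\int\zeta_s\,\mathcal R(s)\dd b\dd s,
\qquad F(a_1,t):=\int\zeta_{-1}\,f(-1)\dd b .
\]

For $t\ge-1/2$, the kernel $\zeta_{-1}$ and its derivatives in $a_1$ and $t$ are bounded by $Cw$, uniformly in $\theta$. Hence
\begin{equation}\label{eq:linear}
|F|+|\partial_aF|+|\partial_tF|\le CE^{1/2}\qquad\text{on }[-1,1]\times[-1/2,0].
\end{equation}

To estimate the Duhamel term, note that $|\zeta_s|+|\zeta_s'|\le C_\theta w$. Since $|\Pi'(v)-c_0^2(v-v_0)|\le C|v-v_0|^2$, the first part of $\mathcal R$ contributes at most $C_\theta E$ after an integration by parts. For the second part we symmetrize and use \eqref{eq:zeta}:
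\begin{align*}
\Bigl|\int\zeta_s\,(\mu_0\Lambda-L)f\dd b\Bigr|
&\le C\iint|\mean v_{a,b}-v_0|\,\frac{|f(a)-f(b)|\,|\zeta_s(a)-\zeta_s(b)|}{(a-b)^2}\dd a\dd b\\
&\le C_\theta\,\mathcal D(s)^{1/2}\Bigl(\iint|\mean v_{a,b}-v_0|^2\frac{w(a)+w(b)}{1+(a-b)^2}\dd a\dd b\Bigr)^{1/2}.
\end{align*}
We have $\int_x^\infty\frac{\mathrm dh}{h(1+h^2)}=\frac12q(x)$ for $x>0$. By Jensen's inequality and Fubini's theorem, the last double integral is therefore at most $\int|v-v_0|^2(w*q)\dd a\le CE$. With \eqref{eq:Ebound}, we conclude that
\begin{equation}\label{eq:error}
|P_\sigma*f-F|\le C_\theta E\qquad\text{on }[-1,1]\times[-1,0].
\end{equation}
Jensen's inequality and the bound $P_\sigma(h)\le\sigma h^{-2}$ give
\begin{equation}\label{eq:fine}
\int_{-1}^0\!\int_{-1}^1|f-P_\sigma*f|^2\dd a\dd t\le C\sigma\int_{-1}^0\mathcal D\dd t\le C\theta^3E .
\end{equation}

The rescaled weight $w_\theta(a)=\theta/(\theta^2+a^2)$ has integral $\pi$ and is bounded by $1/\theta$. It also satisfies $w_\theta\le2\theta w$ for $|a|\ge1$. We use \eqref{eq:linear}--\eqref{eq:fine} where $|a|\le1$, and we use \eqref{eq:Ebound} and $|F(0,0)|^2\le CE$ where $|a|\ge1$. This yields
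\[
\frac1\theta\int_{-2\theta}^{-\theta}\!\int|f-F(0,0)|^2w_\theta\dd a\dd t\le C\theta E+C_\theta E^2 .
\]
The two choices of $f$ determine $U$ through an affine map with bounded coefficients. So the average of $\mathcal X(\theta,t)$ over $[-2\theta,-\theta]$ obeys the same bound, and \eqref{eq:forward} completes the proof.
\end{proof}

\begin{proposition}\label{prop:Holder}
Every $\K$-solution on $\R\times[t-\tau,t]$ satisfies
\[
|U(a,t)-U(b,t)|\le C\bigl(|a-b|/\tau\bigr)^{1/3},\qquad a,b\in\R .
\]
\end{proposition}

\begin{proof}
By translation and scaling, take $t=0$ and $\tau=1$. In Lemma~\ref{lem:improve}, choose $\theta$ and then $\varepsilon$ so that $E(1)\le\varepsilon$ implies $E(\theta)\le\theta^{2/3}E(1)$. Lemma~\ref{lem:flat} provides $\ell_1\in[\ell_\varepsilon,1]$ with $E(\ell_1)\le\varepsilon$. Iteration and \eqref{eq:forward} give $\mathcal X(\ell,0)\le C\ell^{2/3}$ for $\ell=\theta^n\ell_1$ and $n\ge0$. Since $U$ is bounded, it follows that
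\[
\min_{U_0\in\R^2}\frac1\ell\int_{-\ell}^\ell|U(a,0)-U_0|^2\dd a\le C\ell^{2/3}\qquad\text{for all }\ell>0 .
\]
The same holds around every center, and Campanato's characterization of H\"older spaces gives the result.
\end{proof}

\subsection{Exponential decay of the H\"older seminorm}\label{subsec:decay}
Define the Riemann invariants
\[
r_\pm:=z\pm\phi(v).
\]

\begin{proposition}\label{prop:decay}
Let $U$ be a $\K$-solution on $\R\times[0,T_*)$, where $T_*\le\infty$. There are $C_*,\kappa>0$, which may depend on $U$, such that
\begin{equation}\label{eq:Holder-decay}
|r_\pm(a,t)-r_\pm(b,t)|\le C_*e^{-\kappa t}|a-b|^{1/4},\qquad a,b\in\R,\quad0\le t<T_* .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\tau\in(0,T_*)$. On $[0,\tau]$ the solution is uniformly Lipschitz, and for $t\ge\tau$ Proposition~\ref{prop:Holder} applies. Hence $U(t)$ is bounded in $C^{1/3}$ uniformly on $[0,T_*)$.

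Let $Q$ be a period interval. Since $K$ is symmetric, the mean $U_0$ of $U$ over $Q$ is conserved. Integrating \eqref{eq:entropy} over $Q$ gives
\[
\frac{\mathrm d}{\mathrm dt}\int_QS\dd a\le-k\int_Q\int_Q\frac{|U(a)-U(b)|^2}{|Q|^2}\dd a\dd b\le-\frac{k}{|Q|}\int_QS\dd a .
\]
So $U-U_0$ decays exponentially in $L^2(Q)$. Interpolation with the $C^{1/3}$ bound gives exponential decay in $L^\infty$, and then in $C^{1/4}$.
\end{proof}

\section{Propagation of two moduli of continuity}\label{sec:MOC}

Throughout this section $U$ is a $\K$-solution on $\R\times[0,T_*)$, and $C_*,\kappa$ are as in \eqref{eq:Holder-decay}. Our aim is the Lipschitz bound \eqref{eq:Lip}. Constants denoted by $C$ and $k$ depend only on $p$, $\nu$ and $\K$.

Write $\Delta_hf(a)=f(a+h)-f(a)$. Freezing the coefficient in \eqref{eq:L} at the point $a$, we obtain from \eqref{eq:S}
\begin{equation}\label{eq:r}
\partial_tr_\pm\mp c(v)\partial_ar_\pm+\mu(v)\Lambda r_\pm=f_\pm,\qquad f_\pm(a)=\frac1\pi\int\frac{Q_\pm(a,h)}{h^2}\dd h,
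\end{equation}
where
\[
Q_\pm(a,h)=\bigl(\mu(\mean v_{a,a+h})-\mu(v(a))\bigr)\Delta_hr_\pm(a)
\mp\mu(\mean v_{a,a+h})\bigl(\Delta_h\phi(v)-c(v)\Delta_hv\bigr)(a).
\]
The speed, the diffusion coefficient and the forcing in each equation depend on both invariants. For this reason the two moduli must be propagated together.

\subsection{The modulus and the breakthrough scenario}
Let
\[
\omega_0(\xi):=\begin{cases}\xi-\frac14\xi^{3/2},&0\le\xi\le1,\\[2pt]\frac34\xi^{1/4},&\xi>1.\end{cases}
\]
This function is increasing and concave, and $\omega_0''(0^+)=-\infty$. We claim that for suitable $0<\delta,\lambda<1$,
\begin{equation}\label{eq:goal}
|r_\pm(a,t)-r_\pm(b,t)|<\delta e^{-\kappa t}\omega_0\bigl(|a-b|/\lambda\bigr)
\end{equation}
for both signs, all $a\ne b$ and all $t<T_*$. We require that
\begin{equation}\label{eq:lambda}
C_*\lambda^{1/4}<\tfrac34\delta,\qquad\lambda\norm{\partial_ar_\pm(0)}{L^\infty}<\tfrac34\delta .
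\end{equation}
By \eqref{eq:Holder-decay}, the first condition gives \eqref{eq:goal} at all times when $|a-b|\ge\lambda$. The second gives it at $t=0$ when $|a-b|\le\lambda$.

Suppose that \eqref{eq:goal} fails at some time. As in \cite{KNV}, periodicity, the continuity of $\partial_a^2r_\pm$ and $\omega_0''(0^+)=-\infty$ imply that there is a first time $t_1>0$ of failure. At that time both inequalities hold non-strictly, and one of them is an equality at two distinct points. Rescale space and time by $\lambda$, and set
\[
\delta_1:=\delta e^{-\kappa t_1},\qquad\omega:=\delta_1\omega_0 .
\]
In the new variables, for $r=r_+$ or $r=r_-$, there are points $a,b$ with $\xi:=|a-b|\in(0,1)$ such that
\begin{equation}\label{eq:contact}
r(a)-r(b)=\omega(\xi),\qquad\partial_t\bigl(r(a)-r(b)\bigr)\ge-\kappa\lambda\,\omega(\xi)\ge-\kappa\lambda\,\delta_1\xi^{1/2}.
\end{equation}
All quantities below are evaluated at the contact time. Both $r_+$ and $r_-$ have modulus $\omega$, and $2\phi(v)=r_+-r_-$. Therefore
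\begin{equation}\label{eq:v-modulus}
|\Delta_hv|\le C\omega(|h|)\qquad\text{for all }h .
\end{equation}
We also record that
\begin{equation}\label{eq:tail}
\omega(\xi)\int_\xi^\infty\frac{\omega(h)}{h^2}\dd h\le C\delta_1^2\,\xi\log(e/\xi)\le C\delta_1^2\xi^{1/2}.
\end{equation}

\subsection{The transport and dissipation terms}
At the contact pair, $\partial_ar$ takes the same value at $a$ and $b$, and this value has magnitude $\omega'(\xi)\le\delta_1$. By \eqref{eq:v-modulus},
\begin{equation}\label{eq:transport}
\bigl|(c(v)\partial_ar)(a)-(c(v)\partial_ar)(b)\bigr|\le C\delta_1^2\xi .
\end{equation}

For the dissipation, consider $r(a+h)+r(a-h)-r(b+h)-r(b-h)$ with $h>0$. Pairing the points in the two possible ways shows that this quantity is at most $2\omega(\xi)$ for all $h$, and at most $\omega(\xi+2h)+\omega(\xi-2h)$ for $h<\xi/2$. Since $\omega''\le-k\delta_1\xi^{-1/2}$ on $(0,2\xi)$ in the sense of distributions,
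\[
\Lambda r(a)-\Lambda r(b)\ge\frac1\pi\int_0^{\xi/2}\frac{2\omega(\xi)-\omega(\xi+2h)-\omega(\xi-2h)}{h^2}\dd h\ge k\delta_1\xi^{1/2}.
\]
For $0<h<\xi$, comparison with $r(b)$ and the concavity of $\omega$ give $r(a+h)+r(a-h)-2r(a)\le0$. The reverse inequality holds at $b$. Consequently,
\[
\max\{-\Lambda r(a),\Lambda r(b)\}\le\frac2\pi\int_\xi^\infty\frac{\omega(h)}{h^2}\dd h .
\]
Put $\mu_a=\mu(v(a))$ and $\mu_b=\mu(v(b))$, so that $|\mu_a-\mu_b|\le C\omega(\xi)$. Using \eqref{eq:tail}, we find
\begin{align}
\mu_a\Lambda r(a)-\mu_b\Lambda r(b)
&=\min\{\mu_a,\mu_b\}\bigl(\Lambda r(a)-\Lambda r(b)\bigr)+(\mu_a-\mu_b)_+\Lambda r(a)-(\mu_b-\mu_a)_+\Lambda r(b)\notag\\
&\ge k\delta_1\xi^{1/2}-C\delta_1^2\xi^{1/2}.\label{eq:dissipation}
\end{align}

\subsection{The estimate on the forcing}

\begin{lemma}\label{lem:forcing}
At the contact time, $|f_\pm(a)-f_\pm(b)|\le C\delta_1^2\xi^{1/2}$.
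\end{lemma}

\begin{proof}
By Taylor's formula, $Q_\pm(a,h)$ is a sum of two products of the form $G\,d_1d_2$. The factor $G$ is a smooth function of $v(a)$, $v(a+h)$ and $\mean v_{a,a+h}$. Each $d_i$ is one of
\[
\mean v_{a,a+h}-v(a),\qquad\Delta_hv(a),\qquad\Delta_hr_\pm(a).
\]
By \eqref{eq:v-modulus}, $|d_i|\le C\omega(|h|)$. When $a$ is replaced by $b$, the factor $G$ changes by at most $C\omega(\xi)$, and each $d_i$ changes by at most $C\min\{\omega(\xi),\omega(|h|)\}$. Hence
\[
|f_\pm(a)-f_\pm(b)|\le C\int_0^\xi\frac{\omega(h)^2}{h^2}\dd h+C\omega(\xi)\int_\xi^\infty\frac{\omega(h)}{h^2}\dd h+C\omega(\xi)\int_0^\infty\frac{\omega(h)^2}{h^2}\dd h .
\]
The first and third terms are at most $C\delta_1^2\xi$, and the second is bounded in \eqref{eq:tail}.
\end{proof}

\subsection{Choice of the parameters}
Inserting \eqref{eq:transport}, \eqref{eq:dissipation} and Lemma~\ref{lem:forcing} into \eqref{eq:r} gives
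\[
\partial_t\bigl(r(a)-r(b)\bigr)\le\delta_1\xi^{1/2}(-k_2+C_2\delta),
\]
with $k_2,C_2>0$ independent of $\delta$, $\lambda$ and $t_1$. Fix $\delta<1$ with $C_2\delta\le k_2/2$. Then fix $\lambda$ so that \eqref{eq:lambda} holds and $\kappa\lambda<k_2/2$. The last display now contradicts \eqref{eq:contact}, which proves \eqref{eq:goal}. In particular,
\begin{equation}\label{eq:Lip}
\norm{\partial_av(t)}{L^\infty}+\norm{\partial_az(t)}{L^\infty}\le C\delta\lambda^{-1}e^{-\kappa t},\qquad0\le t<T_* .
\end{equation}

\section{Global regularity and convergence to a uniform flock}\label{sec:global}

Let $(\rho,u)$ be the maximal solution from Proposition~\ref{prop:LWP}, and let $U=(v,z)$ be the associated solution of \eqref{eq:S}. Constants may now depend on the data. Both theorems follow from the next statement.

\begin{proposition}\label{prop:continuation}
Suppose that there are an admissible interval $J$ and $Z>0$ such that $U$ takes values in $J\times[-Z,Z]$ on $[0,T_*)$. Then the conclusions of Theorem~\ref{thm:main} hold.
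\end{proposition}

\begin{proof}
Since $\partial_x=\rho\,\partial_a$, the estimate \eqref{eq:Lip} gives
\[
\norm{\partial_x\rho(t)}{L^\infty}+\norm{\partial_xz(t)}{L^\infty}\le Ce^{-\kappa t}.
\]
Splitting the kernel of the periodic Hilbert transform at a distance $\sigma\le1/2$ shows that
\[
\norm{\Lambda\rho}{L^\infty}\le C\log(1/\sigma)\norm{\partial_x\rho}{L^\infty}+C\sigma\norm{\partial_x^2\rho}{L^\infty}.
\]
We have $\norm{\partial_x^2\rho}{L^\infty}\le CY^{1/2}$, and we take $\sigma=e^{-\kappa t}/(2+Y)$. By \eqref{eq:ux},
\begin{equation}\label{eq:gradient}
\norm{\partial_x\rho(t)}{L^\infty}+\norm{\partial_xu(t)}{L^\infty}\le Ce^{-\kappa t}\bigl(1+t+\log(2+Y(t))\bigr).
\end{equation}
Insert this into \eqref{eq:BKM} and apply Gr\"onwall's inequality to $\log(2+Y)$. We find that $Y$ is bounded on $[0,T_*)$, so $T_*=\infty$. The right side of \eqref{eq:gradient} is then at most $Ce^{-\kappa t/2}$. By the conservation laws, $\bar\rho$ and $\bar u$ are averages of $\rho(t)$ and $u(t)$. This gives \eqref{eq:decay} with rate $\kappa/2$, and also the uniform $H^m$ bound.
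\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under (P1) and (P2), every compact interval in $(0,\infty)$ that contains $v_*$ is admissible, and all of them give the same function $\Phi$. For each $T<T_*$ we may therefore apply Proposition~\ref{prop:max} on $[0,T]$, with any such $\K$ that contains the range of $U$. It bounds $\Phi(v)+|z|$ by its initial maximum, independently of $T$. By (P2), $\Phi(v)\to\infty$ as $v\to0$. The same is true as $v\to\infty$, because $c\ge c(v_*)>0$. Hence $U$ stays in a fixed set $\K$, and Proposition~\ref{prop:continuation} applies.
\end{proof}

We now verify the examples. For the law \eqref{eq:example},
\[
c^2=A\gamma\rho^{\gamma+1}+B\beta\rho^{1-\beta}-\frac{\nu^2}4\rho^4,\qquad
\frac1{\rho^{3}}\frac{\mathrm d(c^2)}{\mathrm d\rho}=A\gamma(\gamma+1)\rho^{\gamma-3}-\nu^2-B\beta(\beta-1)\rho^{-\beta-3}.
\]
Let $\gamma\ge3$ and $\nu^2<4\inf_\rho p'(\rho)/\rho^2$. Then $c(v)\ge kv^{-2}$, which gives (P1) and the integral condition in (P2). The last expression in the display has a positive derivative, is negative for small $\rho$, and is positive for large $\rho$. So $c$ has a single critical point, and it is a nondegenerate minimum.

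\begin{proof}[Proof of Theorem~\ref{thm:second}]
(a) Write $c_\nu$ and $\Phi_\nu$ to show the dependence on $\nu$. At $\nu=0$ we have $c_0^2=A\gamma\rho^{\gamma+1}+B\beta\rho^{1-\beta}$. This function has a single critical point, which is a nondegenerate minimum. Since $\gamma\ge1$, the function $\Phi_0$ tends to infinity at both ends of $(0,\infty)$. Choose a compact interval $J$ whose interior contains the minimum point of $c_0$ and the range of $1/\rho_0$, and such that
\[
\min_{\partial J}\Phi_\nu>\max_\T\Bigl(\Phi_\nu(1/\rho_0)+\bigl|u_0+\tfrac\nu2\partial_x\Lambda^{-1}\rho_0\bigr|\Bigr)
\]
holds for $\nu=0$. As $\nu\to0$ we have $c_\nu\to c_0$ in $C^2(J)$. For small $\nu$, the interval $J$ is therefore admissible and the strict inequality persists. By Proposition~\ref{prop:max}, there can be no first time at which $v$ reaches $\partial J$, and $z$ stays bounded. Proposition~\ref{prop:continuation} applies.

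(b) Here $c(v)=c_1v^{-2}$ with $c_1=(3A-\nu^2/4)^{1/2}$. Every compact interval in $(0,\infty)$ is admissible, and on it $\Phi(v)$ differs from $c_1\rho$ by a constant. Proposition~\ref{prop:max} shows that $c_1\rho+|z|$ never exceeds its initial maximum. This bounds $\rho$ from above and $z$ from both sides. If $\rho$ is also bounded away from zero, Proposition~\ref{prop:continuation} applies.
\end{proof}

\appendix

\section{The high-order energy estimate}\label{app}

We prove \eqref{eq:BKM}. We use the Calder\'on commutator estimate \cite{Cal,CM}:
\begin{equation}\label{eq:Calderon}
\norm{\Lambda(fg)-f\Lambda g}{L^2}\le C\norm{\partial_xf}{L^{q_1}}\norm g{L^{q_2}},\qquad\frac1{q_1}+\frac1{q_2}=\frac12,\quad2\le q_1,q_2\le\infty .
\end{equation}
To pass from $\R$ to $\T$, subtract the mean of $f$ and multiply $f$ and $g$ by a cutoff that equals one on three consecutive periods. On the middle period, the error involves only the bounded, integrable tail of the kernel, and Poincar\'e's inequality controls it.

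Set $\varrho=\partial_x^m\rho$, $\upsilon=\partial_x^mu$ and $N=\norm{\partial_x\rho}{L^\infty}+\norm{\partial_xu}{L^\infty}$. The expression $\mathcal L_\rho u$ is bilinear in $(\rho,u)$, so
\[
\partial_x^m\mathcal L_\rho u=\mathcal L_\rho\upsilon+\sum_{j=1}^m\binom mj\mathcal L_{\partial_x^j\rho}\,\partial_x^{m-j}u .
\]
Apply \eqref{eq:Calderon} to the $j$th term with $q_1=\frac{2(m-1)}{m-j}$ and $q_2=\frac{2(m-1)}{j-1}$. The Gagliardo--Nirenberg inequality then bounds it by $CNY^{1/2}$ in $L^2$. Together with Moser's product and composition estimates, this gives
\[
D_t\varrho+\rho\,\partial_x\upsilon=\mathcal R_1,\qquad
D_t\upsilon+\frac{p'(\rho)}\rho\partial_x\varrho+\nu\mathcal L_\rho\upsilon=\mathcal R_2,\qquad
\norm{\mathcal R_i}{L^2}\le CNY^{1/2}.
\]
Multiply the first equation by $\rho^{-1}p'(\rho)\varrho$ and the second by $\rho\upsilon$, and integrate. The two cross terms add up to $\int_\T p'(\rho)\partial_x(\varrho\upsilon)\dd x$, which is bounded by $CNY$. The alignment term has a good sign:
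\[
\int_\T\rho\upsilon\,\mathcal L_\rho\upsilon\dd x=\frac1{2\pi}\int_\T\int_\R\frac{\rho(x)\rho(y)\bigl(\upsilon(x)-\upsilon(y)\bigr)^2}{(x-y)^2}\dd y\dd x\ge0 .
\]
Since $D_t\rho=-\rho\,\partial_xu$, the derivatives of the weights also contribute at most $CNY$. Thus
\[
\frac{\mathrm d}{\mathrm dt}\int_\T\Bigl(\frac{p'(\rho)}\rho\varrho^2+\rho\upsilon^2\Bigr)\dd x\le CNY .
\]
The integral on the left is comparable to $Y$, so Gr\"onwall's inequality gives \eqref{eq:BKM}. The computation is justified by the usual mollification. Combined with its $L^2$ version for differences of solutions, it yields the existence, uniqueness and continuation statements of Proposition~\ref{prop:LWP} as in \cite[Chapter~2]{Maj}.

\begin{thebibliography}{99}

\bibitem{BMTX} X. Bai, Q. Miao, C. Tan and L. Xue, Global well-posedness and asymptotic behavior in critical spaces for the compressible Euler system with velocity alignment, \emph{Nonlinearity} 37 (2024).

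\bibitem{BTX} X. Bai, C. Tan and L. Xue, Global well-posedness and asymptotic behavior for the Euler-alignment system with pressure, \emph{J. Differential Equations} 407 (2024).

\bibitem{BD} D. Bresch and B. Desjardins, On the existence of global weak solutions to the Navier--Stokes equations for viscous compressible and heat conducting fluids, \emph{J. Math. Pures Appl.} 87 (2007).

\bibitem{BDZ} D. Bresch, B. Desjardins and E. Zatorska, Two-velocity hydrodynamics in fluid mechanics: Part II, \emph{J. Math. Pures Appl.} 104 (2015).

\bibitem{Caf} L. Caffarelli, Regularity theorems for weak solutions of some nonlinear systems, \emph{Comm. Pure Appl. Math.} 35 (1982).

\bibitem{Cal} A. P. Calder\'on, Commutators of singular integral operators, \emph{Proc. Nat. Acad. Sci. U.S.A.} 53 (1965).

\bibitem{CC} A. Castro and D. C\'ordoba, Global existence, singularities and ill-posedness for a nonlocal flux, \emph{Adv. Math.} 219 (2008).

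\bibitem{CTT} L. Chen, C. Tan and L. Tong, On the global classical solution to compressible Euler system with singular velocity alignment, \emph{Methods Appl. Anal.} 28 (2021).

\bibitem{CJ} Y.-P. Choi and J. Jung, Regularity theory and low Mach number limit for the fractional Euler-alignment system, arXiv:2609.12429.

\bibitem{CCS} K. Chueh, C. Conley and J. Smoller, Positively invariant regions for systems of nonlinear diffusion equations, \emph{Indiana Univ. Math. J.} 26 (1977).

\bibitem{CM} R. Coifman and Y. Meyer, On commutators of singular integrals and bilinear singular integrals, \emph{Trans. Amer. Math. Soc.} 212 (1975).

\bibitem{CDS} P. Constantin, T. Drivas and R. Shvydkoy, Entropy hierarchies for equations of compressible fluids and self-organized dynamics, \emph{SIAM J. Math. Anal.} 52 (2020).

\bibitem{CV} P. Constantin and V. Vicol, Nonlinear maximum principles for dissipative linear nonlocal operators and applications, \emph{Geom. Funct. Anal.} 22 (2012).

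\bibitem{CS} F. Cucker and S. Smale, Emergent behavior in flocks, \emph{IEEE Trans. Automat. Control} 52 (2007).

\bibitem{DiP} R. DiPerna, Convergence of approximate solutions to conservation laws, \emph{Arch. Ration. Mech. Anal.} 82 (1983).

\bibitem{DKRT} T. Do, A. Kiselev, L. Ryzhik and C. Tan, Global regularity for the fractional Euler alignment system, \emph{Arch. Ration. Mech. Anal.} 228 (2018).

\bibitem{GS} M. Giaquinta and M. Struwe, An optimal regularity result for a class of quasilinear parabolic systems, \emph{Manuscripta Math.} 36 (1981).

\bibitem{KNS} A. Kiselev, F. Nazarov and R. Shterenberg, Blow up and regularity for fractal Burgers equation, \emph{Dyn. Partial Differ. Equ.} 5 (2008).

\bibitem{KNV} A. Kiselev, F. Nazarov and A. Volberg, Global well-posedness for the critical 2D dissipative quasi-geostrophic equation, \emph{Invent. Math.} 167 (2007).

\bibitem{LMTX} Y. Li, Q. Miao, C. Tan and L. Xue, Global well-posedness and refined regularity criterion for the uni-directional Euler-alignment system, \emph{Int. Math. Res. Not.} (2024).

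\bibitem{Maj} A. Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, 1984.

\bibitem{Mat} A. Matytsin, On the large-$N$ limit of the Itzykson--Zuber integral, \emph{Nuclear Phys. B} 411 (1994).

\bibitem{SWY} F. Shi, W. Wang and G. Yang, Global regularity for the chemotaxis--Stokes system with signal consumption in $\R^3$, arXiv:2609.35204.

\bibitem{ST1} R. Shvydkoy and E. Tadmor, Eulerian dynamics with a commutator forcing, \emph{Trans. Math. Appl.} 1 (2017).

\bibitem{ST3} R. Shvydkoy and E. Tadmor, Eulerian dynamics with a commutator forcing III. Fractional diffusion of order $0<\alpha<1$, \emph{Phys. D} 376/377 (2018).

\bibitem{Sil} L. Silvestre, On the differentiability of the solution to the Hamilton--Jacobi equation with critical fractional diffusion, \emph{Adv. Math.} 226 (2011).

\bibitem{Sle} M. Slemrod, Lax--Friedrichs and the viscosity-capillarity criterion, in \emph{Physical Mathematics and Nonlinear Partial Differential Equations}, Dekker, 1985.

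\bibitem{Tad} E. Tadmor, Swarming: hydrodynamic alignment with pressure, \emph{Bull. Amer. Math. Soc.} 60 (2023).

\bibitem{TX} C. Tan and L. Xue, Global regularity for the unidirectional Euler-alignment system with supercritical dissipation, arXiv:2609.25748.

\end{thebibliography}

\end{document}
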